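\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{NaC}{Notation and Conventions}
\newtheorem{assu}{Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\mc}{\mathcal}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\title{$\G_a^3$-structures on terminal del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the del Pezzo fibrations with $\Q$-factorial terminal singularities which are equivariant compactifications of $\G_a^3$. Exactly seven surfaces occur as the fiber in the boundary.
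\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\C$. Our subject is the following kind of compactification of the vector group $\G_a^n$.

\begin{defi}[{cf.\ \cite[Definition 2.1]{HT}}]
A \emph{$\G_a^n$-structure on $X$ with the boundary divisor $D$} is an action of $\G_a^n$ on $X$ for which $X\setminus D$ is a dense orbit with trivial stabilizer.
\end{defi}

Smooth Fano $3$-folds with such a structure were determined by B.~Hassett and Y.~Tschinkel \cite{HT} and by Z.~Huang and P.~Montero \cite{HM}. See \cite{FM} for Fano manifolds of high index and \cite{DKM} for terminal quintic del Pezzo $3$-folds. M.~Nagaoka \cite{Nag} showed that a \emph{smooth} del Pezzo fibration has a $\G_a^3$-structure exactly when it is a $\P^2$-bundle over $\P^1$.

The minimal model program preserves $\G_a^3$-structures, but it does not preserve smoothness. Accordingly, a \emph{del Pezzo fibration} will mean an extremal contraction $f\colon X\to C$ from a projective $\Q$-factorial terminal $3$-fold onto a curve. In this generality, del Pezzo fibrations of every degree except seven compactify $\A^3$, by A.~Dubouloz, T.~Kishimoto and M.~Nagaoka \cite{DKN}. We determine the equivariant ones, with no further assumption on the singularities or the fibers. They are best described by the valuation of the fiber at infinity.

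\begin{defi}
Let $v$ be a discrete valuation of $\C(x,y,t)$ with $v(t)<0$. Put
\[
R(v)=\bigoplus_{n\ge0}\{g\in\C(t)[x,y] : \deg_{x,y}g\le n,\ v(g)\ge0\}.
\]
When $R(v)$ is finitely generated over $\mc O_{\P^1,\infty}$, we let $X(v)\to\P^1_t$ be the extension of $\P^2\times\A^1_t$ given by $\Proj R(v)$ at $\infty$. We put $D(v)=X(v)\setminus\A^3_{x,y,t}$.
\end{defi}

Let $m\in\{1,2,3\}$, $t=\theta^m$ and $u=1/\theta$. Let $\sigma$ generate the Galois group of $\C(x,y,\theta)/\C(x,y,t)$. For integers $0\le d_1\le d_2$, let $P(d_1,d_2)$ be the $\P^2$-bundle over $\P^1_\theta$ which extends $\P^2\times\A^1_\theta$ and has affine fiber coordinates $z=u^{d_1}x$, $w=u^{d_2}y$ near $u=0$.

\begin{defi}\label{def:list}
A valuation of $\C(x,y,t)$ is \emph{admissible} if it is the restriction of one of the following. Here $\xi,\eta$ are indeterminates and $d,e,p$ are integers.
\begin{enumerate}
\item[(A)] The order along the fiber $u=0$ of $P(d_1,d_2)$. Either $m=1$, or $m=3$ and $\{d_1,d_2\}\equiv\{1,2\}\bmod 3$.

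\item[(B)] The multiplicity along a component of a conic $\Gamma$ in that fiber. Either $m=1$ and $\Gamma$ is smooth, or $m=2$, the $d_i$ are not both even, and $\Gamma$ is a $\sigma$-stable smooth conic or a pair of distinct lines exchanged by $\sigma$. We require $d_1\ge1$ unless $\Gamma=\{w^2=1\}$.

\item[(C)] The $u$-adic order after the substitution
\[
x=\theta^d\xi,\qquad y=x^2+\theta^e\bigl(\theta^2\psi_2(\xi)+\theta\psi_1(\xi)+\eta\bigr),
\]
where $0\le e<2d-m$ and one of the following holds.
\begin{enumerate}
\item[(C1)] $m=1$, $\psi_2=0$, and $\psi_1$ is a polynomial of degree $\le4$.
\item[(C2)] $m=1$, $\psi_2=0$, $e<2d-2$, and $\psi_1=g_5/g_1$ for polynomials $g_i$ of degree $\le i$, but $\psi_1$ is not as in (C1).
\item[(C3)] $m=2$, $d$ and $e$ are odd, and $\psi_1$ (resp.\ $\psi_2$) is an even (resp.\ odd) polynomial of degree $\le4$.
\end{enumerate}

\item[(D)] The $u$-adic order after the substitution
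\[
x=\tau^p,\qquad y=\Phi(\tau)+\theta^e\bigl(\theta\psi_1(\xi)+\eta\bigr),\qquad\tau=\theta+\xi,
\]
where $p\ge2$, $\Phi$ is a monic polynomial of degree $>p$ with no $\tau^p$-term, and $0\le e<\deg\Phi-2-m$. Put $\Psi=\Phi-\tau^{2p}$ if $\deg\Phi=2p$ and $\Psi=\Phi$ otherwise, and put $\mu=\deg\Psi-e\in\Z\cup\{-\infty\}$. We require $\mu\le p$ and one of the following.
\begin{enumerate}
\item[(D1)] $m=1$, $\psi_1=0$ and $\mu\le5$.
\item[(D2)] $m=1$, $\psi_1=0$, and either $\mu=6$, or $\mu=7$ and $\deg\Phi=2p$.
\item[(D3)] $m=2$, $\mu\le5$, $p$ and $\Phi$ are even, $e$ is odd, and $\psi_1$ is an even polynomial of degree $\le4$.
\end{enumerate}
\end{enumerate}
\end{defi}

Our main result reads as follows. Different data may give isomorphic fibrations.

\begin{thm}\label{thm:main}
Let $X$ be a projective $3$-fold, $D$ a reduced effective divisor and $f\colon X\to C$ a morphism onto a curve. The following conditions are equivalent.
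\begin{enumerate}
\item[\textup{(1)}] $f$ is a del Pezzo fibration, and $D$ is the boundary divisor of a $\G_a^3$-structure on $X$.
\item[\textup{(2)}] $(X,D)\to C$ is isomorphic to $(X(v),D(v))\to\P^1$ for an admissible valuation $v$.
\end{enumerate}
Moreover, $R(v)$ is finitely generated for every admissible $v$.
\end{thm}

Let $X_{26}=\{ad=c^2+b^{13}\}\subset\P(1,2,13,25)$, with coordinates $a,b,c,d$.

\begin{cor}\label{cor:main}
A del Pezzo fibration with a $\G_a^3$-structure is $\P^2\times\A^1$ away from one fiber $mF$. The possibilities are the following, and all of them occur.
\begin{center}
\begin{tabular}{c|l|c|l}
$m$&$F$&non-Gorenstein indices&types\\\hline
$1$&$\P^2$&none&\textup{(A)}\\
$1$&$\P(1,1,4)$&$2$&\textup{(B), (C1), (D1)}\\
$1$&$\P(1,4,25)$&$2,5$&\textup{(C2), (D2)}\\
$1$&$X_{26}$&$5$&\textup{(C2), (D2)}\\
$2$&$\P(1,1,4)/\sigma$&$2,2,4$&\textup{(B), (C3), (D3)}\\
$2$&$(\P(1,1,2)\cup\P(1,1,2))/\sigma$&$2,4$&\textup{(B)}\\
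$3$&$\P^2/\sigma$&$3,3,3$&\textup{(A)}
\end{tabular}
\end{center}
In particular, the main theorem of \cite{Nag} remains true for Gorenstein terminal $3$-folds, and fails for terminal ones.
\end{cor}

The degenerations of $\P^2$ in the table are well known, see \cite[\S11]{Hac}. Among the infinitely many degenerations indexed by Markov triples, the group action allows only those in the first four rows.

Here is the plan. In \S\ref{sec:pre} we collect known results and compute with infinitesimal neighborhoods of conics. In \S\ref{sec:12} we prove $(1)\Rightarrow(2)$. After a base change, the boundary fiber is either reducible or irreducible. The first case is treated by Riemann--Roch, following the method of \cite{MP}, and by a vanishing theorem. In the second case an equality of Noether--Fano type shows that a singular fiber is obtained by blowing up a thickened conic, and the group action determines the thickening. In \S\ref{sec:21} we construct the fibrations and the actions.

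\begin{NaC}\leavevmode
\begin{itemize}
\item $O=\C[u]_{(u)}$. A polynomial over $O$ is \emph{primitive} if it is not divisible by $u$.
\item $Z_\infty$: the fiber at $u=0$ of a variety $Z$ over $\P^1_\theta$ or over $O$.
\item $a(E,Z)$: the discrepancy of a divisor or divisorial valuation $E$ over $Z$.
\item $M_Z$: the strict transform on $Z$ of a divisor $M$.
\item $\mathfrak g_\ve=\langle\partial_t,\ \partial_y,\ \partial_x+\ve x\partial_y\rangle$ for $\ve\in\C$. It is the Lie algebra of a simply transitive action of $\G_a^3$ on $\A^3$.
\item A derivation $\partial$ is \emph{$v$-regular} if $v(\partial g)\ge v(g)$ for all $g$.
\item The degree of a curve on $\P(1,1,4)$ is its weighted degree. Thus rulings have degree one and $-K$ has degree six.
\end{itemize}
\end{NaC}

\section{Preliminaries}\label{sec:pre}

We begin with the results taken from the literature.

\begin{thm}[{\cite[Theorem 7.2.1]{Bri}}]\label{thm:bla}
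An action of a connected algebraic group on $X$ descends along any proper morphism $f\colon X\to Y$ with $f_*\mc O_X=\mc O_Y$.
\end{thm}

\begin{thm}[{\cite[Proposition 3.2]{HT}}]\label{thm:ht}
In suitable affine coordinates, every $\G_a^2$-structure on $\P^2$ is generated by $\partial_y$ and $\partial_x+\ve x\partial_y$ for some $\ve$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{MP}, degree nine}]\label{thm:mp}
Let $mF$, $m\ge2$, be a multiple fiber of a del Pezzo fibration with general fiber $\P^2$. Consider the points of the basket at which $F$ is not Cartier. Either $m=2$ and their indices are $(2,2,4)$ or $(8)$, or $m=3$ and their indices are $(3,3,3)$ or $(3,6)$.
\end{thm}

At a terminal $3$-fold point of index $r$, the classes of $\Q$-Cartier Weil divisors form a cyclic group of order $r$ generated by $K$ \cite[Corollary 5.2]{Ka1}.

\begin{thm}[{\cite[(10.2)]{Rei}}]\label{thm:rr}
For a $\Q$-Cartier Weil divisor $L$ on a projective terminal $3$-fold,
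\[
\chi(L)=\chi(\mc O)+\tfrac1{12}L(L-K)(2L-K)+\tfrac1{12}L\cdot c_2+\sum_Qc_Q(i_Q).
\]
Here $Q=\frac1r(1,-1,b)$ runs over the basket, $L\sim i_QK$ at $Q$, and $c_Q$ is the $r$-periodic function with
\[
c_Q(0)=0,\quad c_Q(i+1)-c_Q(i)=T(ib)-\frac{r^2-1}{12r},\quad T(i)=\frac{\bar\imath(r-\bar\imath)}{2r},
\]
where $\bar\imath\in[0,r)$ is the residue of $i$.
\end{thm}

\begin{lem}\label{lem:inv}
If $R(v)$ is finitely generated and the elements of $\mathfrak g_\ve$ are $v$-regular, then $X(v)$ has a $\G_a^3$-structure with the boundary divisor $D(v)$.
\end{lem}

\begin{proof}
The spaces $\{g\in\C[x,y,t]:\deg_{x,y}g\le n,\ v(g)\ge Nv(t)\}$ are stable under $\mathfrak g_\ve$, hence under $\G_a^3$. For suitable $n,N$ they embed $X(v)$ in a projective space.
\end{proof}

Let $q$ be a ternary quadratic form over $O$ and $k\ge1$. Assume that $q\bmod u$ has rank three, or that it has rank two and $k=1$. We put
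\[
Z(q,k)=\{q=u^kW\}\subset\P(1,1,1,2)_O .
\]
This is a normal model of $\P^2$ with reduced special fiber. So its graded ring consists of the forms having non-negative order along each component of that fiber. In rank three the fiber is $\P(1,1,4)$, and its valuation is monomial with weights $(1,k)$ in $(u,q)$. In rank two its components correspond to the blow-ups of the two lines $\{u=q=0\}$.

Given affine coordinates $z,w$ on $\P^2_O$ and $\vp\in\C(z)[[u]]$, let $v_{\vp,l}$ be the $u$-adic order after the substitution $w=\vp+u^l\eta$. If $\vp\equiv z^2\bmod u$, we call $\vp$ \emph{conical modulo $u^l$} when $q(z,\vp)\equiv0\bmod u^l$ for some primitive quadratic $q$. In that case $v_{\vp,l}$ is the valuation of $Z(q,l)_\infty$.

\begin{lem}\label{lem:conic}
Let $\psi,\psi_1,\psi_2\in\C(z)$.
\begin{enumerate}
\item[\textup{(1)}] Let $j\ge1$ and let $\vp$ be conical modulo $u^{j+1}$. Then so is $\vp+u^j\psi$ if and only if $\psi$ is a polynomial of degree $\le4$.
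\item[\textup{(2)}] Let $l\ge3$ and let $\psi_2$ be odd. Then $z^2+u^{l-2}\psi_2+u^{l-1}\psi_1$ is conical modulo $u^l$ if and only if $\psi_1,\psi_2$ are polynomials of degree $\le4$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take an equation $q\equiv w-z^2\bmod u$ for $\vp$. By induction on $j$, the quadratic polynomials vanishing on $\vp$ modulo $u^j$ are those of the form $cq+u^jq'$ with $c\in O$. On $\vp+u^j\psi$ such a polynomial takes the value $u^j(c\psi+q'(z,z^2))$ modulo $u^{j+1}$. This gives the claim.

(2) By (1) we may assume $\psi_2=az^3+bz$. The conic $w=z^2+u^{l-2}(azw+bz)$ has the expansion $z^2+u^{l-2}\psi_2+u^{2l-4}az\psi_2$ modulo $u^l$. Apply (1) to it.
\end{proof}

\begin{lem}\label{lem:taylor}
Consider the substitution \textup{(D)}, with any $\psi_1\in\C(\xi)$ and no bound on $\mu$. Put $l=\deg\Phi-2-e$. In suitable affine coordinates over $\C(\theta)$, its valuation is $v_{\vp',l}$ with $\vp'=\vp+cu^{l-1}\psi_1(z/p)$, where $c\in\C^*$ and $\vp$ has the following properties.
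\begin{enumerate}
\item[\textup{(1)}] If $\mu\le5$, then $\vp$ is conical modulo $u^l$.
\item[\textup{(2)}] If $\mu\ge6$, put $k=3+\deg\Phi-\deg\Psi=l-\mu+5$. A projective change of coordinates over $O$ gives $\vp\equiv z^2+u^kz^5\bmod u^{k+2}$. In particular $\vp$ is not conical modulo $u^{k+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x=\theta^p(1+uz)$ and expand $\Phi(\theta(1+uz)^{1/p})=\sum h_i(\theta)z^i$. Then $z\equiv p\xi\bmod u$ and $\deg h_2=\deg\Phi-2$. Put $w=(y-h_0-h_1z)/h_2$ and $\vp=\sum_{i\ge2}h_iz^i/h_2$. If $\Psi=0$, then $\vp=z^2$. Otherwise put $j=\deg\Phi-\deg\Psi$ and $r=\deg\Psi/p$. Then
\[
\vp=z^2+\sum_{i\ge3}u^{j+i-2}c_iz^i,\qquad c_i\in O,
\]
where $c_i(0)$ is $\binom ri$ times a non-zero constant. This constant is $\binom r2^{-1}$ if $j=0$.

Put $a=u^{j+1}c_3$ and $b=u^{j+2}c_4-a^2$, and replace $(z,w)$ by $(z,w)/(1-az-bw)$. The expansion keeps its shape. Its cubic and quartic terms disappear, and $c_5$ is replaced by
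\[
c_5'=c_5-3u^jc_3c_4+2u^{2j}c_3^3.
\]
Since $l=j+\mu-2$, this proves (1).

Let $\mu\ge6$. If $j>0$, then $0<r<2$ and $r\ne1$, so $c_5'$ is a unit. If $j=0$, then $r>1$ and $r\neq2$, so
\[
c'_5(0)=(r-2)(2r-1)(r+1)/270\ne0 .
\]
Thus $\vp\equiv z^2+u^k(c_5'z^5+uc_6'z^6)\bmod u^{k+2}$. The change $(z,w)\mapsto(z+b'w,w)/(1+2b'z+b'^2w)$ with $b'=-uc_6'/c_5'$ removes the sextic term. A scaling $(z,w)\mapsto(\rho z,\rho^2w)$ then gives $c'_5\equiv1\bmod u^2$. The last assertion follows from Lemma \ref{lem:conic}.
\end{proof}

\section{Proof of Theorem \ref{thm:main} $(1)\Rightarrow(2)$}\label{sec:12}

\begin{assu}
Throughout this section, $f\colon X\to C$ is a del Pezzo fibration carrying a $\G_a^3$-structure with the boundary divisor $D$.
\end{assu}

Arguments similar to the next one appear in \cite[\S4]{Keb} and \cite[Lemma 3.2.1]{BF}.

\begin{lem}\label{lem:base}
We can identify $C$ with $\P^1_t$ and $f^{-1}(\A^1)$ with $\P^2\times\A^1$ so that the action is generated by $\mathfrak g_\ve$. We have $f^*(\infty)=mF$ with $F$ prime, and $(X,D)=(X(v),D(v))$ for $v=\ord_F$.
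\end{lem}

\begin{proof}
By Theorem \ref{thm:bla}, the group acts on $C$ with a dense orbit $\G_a^3/G_0\cong\A^1$. A complement of $G_0$ trivializes $f$ over this orbit, so $f^{-1}(\A^1)=S\times\A^1$ with $S$ a smooth del Pezzo surface. Every divisor on $S$ therefore extends to a divisor on $X$, which is $\Q$-Cartier. As $\rho(X/C)=1$, we get $S=\P^2$, and Theorem \ref{thm:ht} applies. The fibers are irreducible, again because $X$ is $\Q$-factorial and $\rho(X/C)=1$. Finally, the horizontal component $D_1$ of $D$ is $f$-ample, and $R(v)$ is the stalk of $\bigoplus_nf_*\mc O_X(nD_1)$.
\end{proof}

By Theorem \ref{thm:mp}, $m\le3$. Let $\wt f\colon\wt X\to\P^1_\theta$ be the normalized base change, $\wt F=\wt X_\infty$, and $H$ the pull-back of $D_1$. Near $\wt F$ the cover $\wt X\to X$ is \'etale outside finitely many points. Hence $\wt X$ is terminal, $\wt F$ is reduced, and $-K_{\wt X}\sim3H$ near $\wt F$. The fields in $\mathfrak g_\ve$ lift and are tangent to each component of $\wt F$.

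The automorphism $\sigma$ permutes these components transitively. If $m\ge2$, it has finitely many fixed points on $\wt F$, and a fixed point of index $r$ lies over a point of index $mr$ where $F$ is not Cartier. By Theorem \ref{thm:mp}, $r\le2$ except for the basket $(8)$. In that case the fixed point is a cyclic quotient singularity of index four.

\begin{lem}\label{lem:basis}
After a linear change of $x,y$ if $\ve=0$, there are $\alpha,\beta,\nu\in\C[t]$ and integers $0\le d_1\le d_2$ such that
\[
1,\qquad z=u^{d_1}(x-\alpha),\qquad w=u^{d_2}\bigl(y-\beta-\nu(x-\alpha)\bigr)
\]
is an $O$-basis of the stalk of $\wt f_*\mc O(H)$.
\end{lem}

\begin{proof}
The elements of $\mathfrak g_\ve$ do not increase $-v$. Every non-zero polynomial is sent to a non-zero constant by a product of them, so $-v\ge0$ on non-zero polynomials. Choose $g_1\in\C[t][x,y]$ of degree one in $x,y$ with $d_1=-v(g_1)$ minimal. Applying $\partial_t$ repeatedly, we make its linear part constant. If $\ve\ne0$ and $g_1$ involves $y$, we apply $\partial_x+\ve x\partial_y$. Thus we may assume $g_1=x-\alpha$. Next choose $g_2=y-\beta-\nu g_1$ with $d_2=-v(g_2)$ minimal, and put $g_0=1$.

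We claim that $v(\sum c_ig_i)=\min v(c_ig_i)$ for $c_i\in\C(t)$. If not, keep only the summands attaining the minimum, replace each $c_i$ by its leading monomial, and divide by the last of these monomials. The coefficients become polynomials, and the result contradicts the minimality of $d_1$ or $d_2$. The lemma follows, since a function is regular along $\wt F$ if and only if its $\sigma$-eigencomponents are.
\end{proof}

Let $P=\P^2_O$ be the model with affine coordinates $z,w$. Both $\sigma$ and $\mathfrak g_\ve$ preserve the stalk above, so they act regularly on $P$.

\begin{prop}\label{prop:red}
If $\wt F$ is reducible, then $m=2$ and $\wt X=Z(q,1)$ over $O$, where $q$ defines two lines of $P_\infty$ exchanged by $\sigma$.
\end{prop}

\begin{proof}
Since $m$ is prime, $\wt F$ has $m$ components $F_1,\dots,F_m$. Being connected and Cohen--Macaulay, it is connected in codimension one. By Kawamata--Viehweg vanishing, $R^i\wt f_*\mc O(nH)=0$ for $i>0$ and $n\ge-2$.

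\smallskip
\noindent\underline{Step 1}: We exclude the basket $(8)$. Suppose that it occurs, and let $o$ be the fixed point of index four. If $F_1$ had a local equation $g$ at $o$, then $u=\epsilon g\sigma(g)$ for a unit $\epsilon$. So $\sigma(u)/u$ would take the value $1$ at $o$, which is absurd. Moreover $\sigma$ acts trivially on the local class group, and $F_1+F_2$ is Cartier. Hence $F_1\sim2K$ at $o$. Also $H\sim-3H\sim K$ there.

We pass to a small $\Q$-factorialization of $\wt X$, which changes nothing near $o$, and put
\[
\chi_n=\chi(nH)-\chi(nH-F_1)-\chi(nH-F_2)+\chi(nH-\wt F).
\]
Then $\chi_n=\chi(\mc F_1)+\chi(\mc F_2)-\chi(\mc O_{\P^2}(n))$, where $\mc F_i=\mc O(nH)/\mc O(nH-F_i)$ is torsion-free on $F_i$. For $n=0,-1$ we have $H^2(\mc F_i)=0$ by the vanishing above, and $h^0(\mc F_i)=1,0$ respectively. Hence
\begin{equation}\label{eq:chi}
\chi_0\le1,\qquad\chi_{-1}\le0.
\end{equation}
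On the other hand $\delta=H\cdot F_1\cdot F_2>0$, and Theorem \ref{thm:rr} gives
\[
\chi_n=(n+\tfrac32)\delta+\sum_Qs_Q(i_Q),\qquad s_Q(i)=2c_Q(i)-c_Q(i-h)-c_Q(i+h),
\]
where $nH\sim i_QK$ and $F_1\sim hK$ at $Q$. We have
\[
s_Q(0)=T(hb),\qquad s_Q(i+1)-s_Q(i)=2T(ib)-T(ib-hb)-T(ib+hb).
\]
In particular $s_o(0)=s_o(-1)=1/2$. By $\chi_0\le1$, the numbers $T(hb)$ at the remaining points add up to less than $1/2$. A non-zero value $T(hb)$ is at least $1/4$, and at least $1/2$ unless $hb\equiv\pm1$. So $s_Q\ne0$ for at most one $Q\neq o$, and then $hb\equiv\pm1$. For such $Q$ the increment of $s_Q$ is $1/r$ whenever $i\not\equiv0$, whence $s_Q\ge-(r-1)/2r>-1/2$. Thus $\chi_{-1}>0$, contrary to \eqref{eq:chi}.

Consequently $2H$ is Cartier at every fixed point of $\sigma$.

\smallskip
\noindent\underline{Step 2}: We find a $\sigma$-stable curve $\Sigma\cong\P^1$ in $\wt F$ such that $2H$ is Cartier along $\Sigma$ and $H\cdot\Sigma=1/2$.

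As $\wt F$ is not normal, $(X,F)$ is not plt \cite[5.20, 5.51]{KM}. Let $c$ be the log canonical threshold of $F$. Then $(X,cF)$ has a minimal log canonical center of dimension $\le1$. By tie breaking \cite[8.7.1]{Kol}, it is the only center of a log canonical pair $(X,\Delta)$, where $\Delta$ is a multiple of $F$ plus an arbitrarily small ample divisor. Let $\Sigma\subset\wt F$ be its preimage and $\wt\Delta$ the pull-back of $\Delta$. The components of $\Sigma$ are the centers of $(\wt X,\wt\Delta)$ near $\wt F$, so they are disjoint and normal \cite[\S1]{Ka2}.

For a log resolution $\pi\colon Y\to\wt X$, put
\[
\mc L_n=\mc O(nH)\big/\pi_*\mc O_Y\bigl(K_Y+\lceil\pi^*(nH-K_{\wt X}-\wt\Delta)\rceil\bigr)
\]
near $\wt F$. Only the divisors of discrepancy $-1$ impose conditions here. So $\mc L_n=\mc O_\Sigma(nH)$ wherever $nH$ is Cartier, and if $\dim\Sigma=1$, then $\mc L_n$ is $\mc O(nH)\otimes\mc O_\Sigma$ modulo torsion. For $n\ge-2$, Kawamata--Viehweg vanishing shows that $H^1(\mc L_n)=0$ and that $\wt f_*\mc O(nH)\to H^0(\mc L_n)$ is onto.

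The case $n=0$ shows that $\Sigma$ is a point or $\P^1$. Also $H^0(\mc L_{-1})=H^0(\mc L_{-2})=0$. If $\Sigma$ were a point, it would be fixed, and $H^0(\mc L_{-2})\ne0$ by Step 1. Hence $\Sigma\cong\P^1$, $\deg\mc L_{-1}=\deg\mc L_{-2}=-1$ and $\deg\mc L_1\ge-1$.

The map $\mc L_1\otimes\mc L_{-1}\to\mc O_\Sigma$ vanishes wherever $H$ is not Cartier, so $\Sigma$ contains at most two such points. The equivariant map $\mc L_{-1}^{\otimes2}\to\mc L_{-2}$ has exactly one zero. This zero is fixed and is one of those points. So all of them are fixed. Therefore $2H$ is Cartier along $\Sigma$, and $2H\cdot\Sigma=-\deg\mc L_{-2}=1$.

\smallskip
\noindent\underline{Step 3}: Being $\sigma$-stable, $\Sigma$ lies in every $F_i$. Let $V$ be the three-dimensional fiber of $\wt f_*\mc O(H)$ at $u=0$, and $V'$ the kernel of $V\to H^0(\mc L_1)$. Since $2\deg\mc L_1\le\deg\mc L_2=1$, we have $\dim V'\ge2$.

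A non-zero element of $V'$ is non-zero on some $F_i$. Its zero divisor on the normalization of $F_i$ has $H$-degree $H^2\cdot F_i=1/m$, and contains each curve over $\Sigma$ with a positive integer coefficient. Hence $m=2$, there is only one such curve, and the divisor equals this curve. So the image of $V'$ on each $F_i$ has dimension at most one, and $\dim V'=2$.

We thus get an $O$-basis $x_1$, $x_2=\sigma x_1$, $x_3$ of the stalk such that $x_1$ vanishes on $F_1$ and cuts out $\Sigma$ with order one on $F_2$, while $x_3$ is a $\sigma$-eigenvector which is non-zero on $\Sigma$. At the generic point of $\Sigma$, $x_i$ is an equation of $F_i$ for $i=1,2$. So $W=x_1x_2/u$ is a section of $2H$ which is non-zero on $\Sigma$. As $\sigma W=-W$ and $\sigma x_3^2=x_3^2$, these two sections form a basis of $H^0(\mc L_2)$. Hence $x_1,x_2,x_3,W$ have no common zero. They define a finite birational morphism onto the normal scheme $Z(x_1x_2,1)$, which is an isomorphism.
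\end{proof}

In the next three statements $\wt F$ is irreducible, and we write $v$ also for $\ord_{\wt F}$. Let $M$ be $1/N$ times a general member of the relatively very ample system $|-NK_{\wt X}|$ near $\wt F$. We use the following form of the Noether--Fano method (cf.\ \cite{Cor}) for finitely many models $Z$.

\begin{lem}\label{lem:nf}
Let $Z$ be a $\Q$-factorial model of $\P^2$ over $O$, not necessarily proper, on which $v$ has a center. Suppose that $Z_\infty$ is a prime divisor whose valuation is not $v$. Then
\[
v(M_Z)=a(v,Z)+a(Z_\infty,\wt X)>a(v,Z).
\]
\end{lem}

\begin{proof}
Take an $N$-canonical form with divisor $-NM$ near $\wt F$. As $M$ is general, its divisor on $Z$ is $N(a(Z_\infty,\wt X)Z_\infty-M_Z)$. Computing its order along $\wt F$ on $Z$, and using $v(u)=1$, we get the equality. The inequality holds because $\wt X$ is terminal.
\end{proof}

\begin{prop}\label{prop:irr}
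Put $l=a(v,P)$. If $l=0$, then $\wt X=P$ over $O$. If $l\ge1$, then the center of $v$ on $P$ is a smooth conic $\Gamma$, and $v$ is monomial with weights $(1,l)$ in regular parameters $(u,\gamma)$ of $\mc O_{P,\Gamma}$. Let $q$ be a primitive quadratic form with $k=v(q)$ maximal. Then one of the following holds.
\begin{enumerate}
\item[\textup{(1)}] $m=1$ and $k=l$.
\item[\textup{(2)}] $m=1$, $2\le k<l$, and the center of $v$ on $Z(q,k)$ is a curve of degree five.
\item[\textup{(3)}] $m=2$, $k=l$ is odd, and $\sigma$ acts non-trivially on $P_\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
\noindent\underline{Step 1}: If $l=0$, then $v$ is the valuation of $P_\infty$, and the claim is clear. Let $l\ge1$. Every primitive linear form has value zero, so the center $\Gamma$ lies in no line. It is therefore a curve of degree $\ge2$.

We reach $v$ by repeatedly blowing up the generic point of its center. As $v(u)=1$, each center lies on only one component of the fiber. Hence there are exactly $l$ blow-ups. Let $\Gamma_0=\Gamma,\dots,\Gamma_{l-1}$ be their centers, $E_1,\dots,E_l$ their exceptional divisors, and $E_0=P_\infty$. Let $\lambda_i$ be the multiplicity of the strict transform of $M$ along $\Gamma_{i-1}$. Then
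\[
\lambda_1\deg\Gamma\le3,\qquad\lambda_i\ge[\C(\Gamma_i):\C(\Gamma_{i-1})]\lambda_{i+1},\qquad\lambda_l=1+a(E_{l-1},\wt X)>1,
\]
the last by Lemma \ref{lem:nf}. So $\Gamma$ is a conic and every $\Gamma_i$ is birational to it. This gives the parameter $\gamma$. We have $1\le k\le l$, and $Z(q,k)_\infty$ corresponds to $E_k$.

\smallskip
\noindent\underline{Step 2}: Suppose $k<l$. On $\P(1,1,4)$ the curve $\Gamma_k$ is not a ruling. It is not of the form $W=q'$ with $q'$ quadratic, since otherwise $v(q-u^kq')>k$. As $\lambda_{k+1}\deg\Gamma_k\le6$, its degree is five and $\lambda_l\le6/5$.

If $m\ge2$, the center of $E_{l-1}$ on $\wt X$ is $\sigma$-stable. It is thus a curve or a point of index $\le4$, so $\lambda_l\ge5/4$. Hence $m=1$.

Suppose $k=1$. The model $Z(q,1)$ is obtained from the blow-up of $\Gamma$ by contracting the strict transform $\Pi\cong\P^2$ of $P_\infty$ to the vertex. A curve of degree five passes through the vertex, so $\Gamma_1$ meets $\Pi$. The strict transform of $M$ then restricts to a divisor on $\Pi$ of degree $3-2\lambda_1<1$ with a point of multiplicity $\ge\lambda_2>1$. This is impossible, and we obtain (2).

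\smallskip
\noindent\underline{Step 3}: Suppose $k=l$ and $m\ge2$. Then $\wt X=Z(q,k)$ over $O$, and we may take $q$ to be a $\sigma$-eigenvector. The vertex is a fixed point of index two, and there are at least two more fixed points on the conic $W=0$. Theorem \ref{thm:mp} gives $m=2$. This conic is not fixed pointwise, so $\sigma$ is non-trivial on $P_\infty$. An anti-invariant ternary quadratic form over $\C$ is degenerate, so $q$ is invariant. If $k$ were even, $W$ would be invariant, and the ruling over a fixed point of $\Gamma$ would be fixed pointwise. Hence (3) holds.
\end{proof}

The use of a nodal cubic below is borrowed from the study of cuspidal plane curves, cf.\ \cite{Ore}.

\begin{prop}\label{prop:mu}
Suppose that $m=1$ and that $v$ is given by the substitution \textup{(D)} with $\psi_1=0$ and no bound on $\mu$. Then $\mu\le7$, and $\mu\le6$ unless $\deg\Phi=2p$.
\end{prop}

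\begin{proof}
Assume the contrary, and put $n=\deg\Psi$ and $r=n/p$. In this proof we put $z=u^px$. If $\deg\Phi\ne2p$, let $Z=P(p,n)$ and $W=u^ny$. If $\deg\Phi=2p$, let $Z=Z(w-z^2,2p-n)$ with $w=u^{2p}y$, so that $W=u^n(y-x^2)$. In both cases $v$ is monomial with weights $(1,1,\mu)$ in the formal coordinates
\[
u,\qquad z-1,\qquad W-u^n\Psi(\theta z^{1/p})
\]
at a smooth point $o\in Z$. On $S=Z_\infty$ the last coordinate defines a branch $\Lambda=\{W=cz^r\}$ with $c\ne0$. Let $v_0$ be the monomial valuation on $S$ with weights $(1,\mu)$. By Lemma \ref{lem:nf}, the divisor $M_0=M_Z|_S\sim_\Q-K_S$ satisfies $v_0(M_0)\ge v(M_Z)>\mu+1$.

It suffices to find an integral curve $B\in|-K_S|$ with
\begin{equation}\label{eq:B}
9\mu/(\mu+1)\le v_0(B)\le\mu+1.
\end{equation}
Indeed, write $M_0=aB+M'$ with $B\not\subset M'$. Then $9(1-a)=M'\cdot B\ge v_0(M')v_0(B)/\mu$. So $v_0(M')\le(1-a)(\mu+1)$ and $v_0(M_0)\le\mu+1$, a contradiction. Note that a smooth branch $B'$ has $v_0(B')=\min\{\mu,(B'\cdot\Lambda)_o\}$.

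Let $S=\P^2$ and $\mu\ge7$. The computation of Lemma \ref{lem:taylor} for $j=0$ gives affine coordinates centered at $o$ in which $\Lambda$ is $z_2=z_1^2+z_1^5+O(z_1^7)$. For $\mu=7,8$ take $B=\{z_1z_2=z_1^3+z_2^3\}$. Its two branches meet $\Lambda$ with multiplicities $1$ and $\ge7$, so \eqref{eq:B} holds. For $\mu\ge9$ take a cubic with $(B\cdot\Lambda)_o\ge9$. Lines and conics meet $\Lambda$ with multiplicity at most $2$ and $5$, so $B$ is integral. A cusp would give multiplicity at most $3$. So $B$ is smooth or nodal at $o$, and $9\le v_0(B)\le\mu+1$.

Let $S=\P(1,1,4)$ and $\mu\ge8$. For $i=1,2$, the forms of degree $i+4$ restrict on $\Lambda$ to the span of $1,z,\dots,z^{i+4},z^r,\dots,z^{r+i}$. These $2i+6$ exponents are distinct, as $r\notin\Z$. By the Vandermonde determinant, the maximal vanishing order at $z=1$ is $2i+5$. Take $B$ of degree six with $(B\cdot\Lambda)_o=9$. A non-integral curve of degree six is a ruling plus a curve of degree five, and has multiplicity at most $1+7$. So $B$ is integral. Its equation is linear in $W$, so it is smooth at $o$. Thus $v_0(B)=\min\{\mu,9\}$ satisfies \eqref{eq:B}.
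\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(1)\Rightarrow(2)$]
We may change $x,y$ by affine transformations over $\C[t]$, since they preserve the isomorphism class of $(X(v),D(v))$.

\smallskip
\noindent\underline{Step 1}: Types (A) and (B). Suppose that $\wt X=P$ over $O$. If $m\ge2$, then $\sigma$ has isolated fixed points on $\P^2$, so $m=3$ and $0,d_1,d_2$ are distinct modulo $3$. In the coordinates $g_1,g_2$ of Lemma \ref{lem:basis} we obtain (A).

In all other cases, Propositions \ref{prop:red} and \ref{prop:irr} give a reduced conic $\Gamma\subset P_\infty$ stable under $\sigma$ and $\mathfrak g_\ve$. We have $\partial_y=u^{d_2}\partial_w$. Suppose $d_1=0$. Then $\partial_x+\ve x\partial_y=\partial_z+(\ve u^{d_2}z+c)\partial_w$ with $c\in O$. If $d_2=0$, the only stable curve is the line at infinity. Hence $d_2>0$, and $\Gamma$ is stable under the translations generated by $\partial_z+c(0)\partial_w$. So $\Gamma$ is a pair of lines, $m=2$ and $d_2$ is odd. By $\sigma$-invariance $c(0)=0$, and after rescaling $\Gamma=\{w^2=1\}$.

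Thus we obtain (B) if $\wt F$ is reducible or $l=1$.

\smallskip
\noindent\underline{Step 2}: From now on $\wt F$ is irreducible and $l\ge2$. Then $m\le2$, $l>m$ and $d_1\ge1$. In $\mc O_{P,\Gamma}$ we have $\{v\ge l\}=(u^l,\gamma)$. So for a regular vector field $\partial$ on $P$ and $0\le i<l$,
\begin{equation}\label{eq:tangent}
u^i\partial\text{ is $v$-regular}\quad\Longrightarrow\quad\partial\gamma\in(u^{l-i},\gamma).
\end{equation}
Taking derivatives and degrees with respect to $\theta$, we have $m\partial_t=u^{m-1}\partial_\theta$ and
\[
\partial_\theta z=-d_1uz-u^{d_1}\alpha',\qquad\partial_\theta w=-d_2uw-u^{d_2-d_1}\nu'z-u^{d_2}(\beta'-\nu\alpha').
\]
In particular $\partial_t|_{P_\infty}$ is nilpotent. If it is non-zero, it therefore has just one zero on $\Gamma$. When $m=2$ it vanishes at both fixed points of $\sigma$ on $\Gamma$, so it is zero. Hence $\partial_\theta$ is regular on $P$ in either case, and
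\[
\partial_\theta|_{P_\infty}=\alpha_0\partial_z+(\nu_0z+\beta_0)\partial_w
\]
with constants $\alpha_0,\nu_0,\beta_0$. This field is tangent to $\Gamma$ by \eqref{eq:tangent}. If $\alpha_0\nu_0=0$, its orbits lie in lines. So either the field is zero or $\alpha_0\nu_0\ne0$.

\smallskip
\noindent\underline{Step 3}: Suppose that the field is zero. Then $\deg\alpha\le d_1$, $\deg\nu\le d_2-d_1$ and $\deg\beta\le d_2$. So we may take $\alpha=\beta=\nu=0$ in Lemma \ref{lem:basis}. Now
\[
\theta\partial_\theta=-(u\partial_u+d_1z\partial_z+d_2w\partial_w)
\]
is regular, and \eqref{eq:tangent} applies to it with $i=m$. The smooth conic $\Gamma$ is thus stable under the torus with weights $(d_1,d_2)$. Hence $(d_1,d_2)=(d,2d)$, and $\Gamma=\{w=z^2\}$ after rescaling $y$.

We can take $\gamma=w-\vp$, where $\vp=\sum_{i<l}u^i\vp_i(z)$ with uniquely determined $\vp_i\in\C(z)$. Applying \eqref{eq:tangent} to $\partial_y$ gives $e:=2d-l\ge0$. Applying it to $\theta\partial_\theta$ gives $dz\vp_i'=(2d-i)\vp_i$ for $i<l-m$. So $\vp_i=0$ for $0<i<l-m$, except possibly $\vp_d=cz$. We remove this term by replacing $y$ with $y-cx$. Then $v$ is given by the substitution (C) with $\psi_i=\vp_{l-i}$ for $1\le i\le m$.

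By Lemma \ref{lem:conic}, cases (1) and (2) of Proposition \ref{prop:irr} give (C1) and (C2). In case (3), $d$ and $e$ are odd and $\vp(-z,-u)=\vp(z,u)$. Lemma \ref{lem:conic} (2) then gives (C3).

\smallskip
\noindent\underline{Step 4}: Suppose that $\alpha_0\nu_0\ne0$. Then $p:=\deg\alpha=d_1+1$, $\deg\nu=d_2-d_1+1$ and $\deg\beta=d_2+2$. The conic $\Gamma$ is an orbit closure, so $z$ is a coordinate on it. We can again take $\gamma=w-\vp(z,u)$, and $e:=d_2-l\ge0$.

Rescale $x$ so that $\alpha$ is monic. Then $x=\alpha+\theta^{p-1}z$ has a $p$-th root $\tau=\theta+\xi$ with $\C(z)[[u]]=\C(\xi)[[u]]$. The valuation is given by $y=\hat\vp+\theta^e\eta$, where $\hat\vp\in\C(\xi)((u))$ has the same leading term as $\beta$. The derivation $\partial_\theta$ kills $y$ and $\tau$, and $\partial_\theta\xi=-1$. As $\partial_t$ is $v$-regular,
\[
v(\partial_\theta\hat\vp)=v(\partial_\theta(y-\hat\vp))\ge-(e+m-1).
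\]
If the leading term of $\hat\vp$ is $\theta^ig(\xi)$ with $i\ge e+m$, this forces $g'=0$. Subtracting $g\tau^i$ and repeating, we get $\hat\vp=\Phi(\tau)+O(\theta^{e+m-1})$ for a polynomial $\Phi$ of degree $d_2+2$. A change $y\mapsto cy+c'x$ makes $\Phi$ monic without $\tau^p$-term, and only alters $\ve$. So $v$ is given by the substitution (D), with $\psi_1=0$ if $m=1$.

Applying $\partial_x+\ve x\partial_y$ to $y-\Phi(\tau)-\theta^{e+1}\psi_1(\xi)$, we find
\[
v\bigl(c\tau^p-\Psi'(\tau)/p\tau^{p-1}\bigr)\ge-e
\]
for a constant $c$. As $\deg\Psi\neq2p$, this yields $\mu\le p$. If $m=1$, Proposition \ref{prop:mu} now gives (D1) or (D2).

If $m=2$, then $p$ and $d_2$ are even because $\alpha,\beta\in\C[\theta^2]$. Since $l$ is odd, so is $e$. The involution $\sigma$ preserves $v$ and changes the signs of $\theta,\tau,\xi$, so $\Phi$ and $\psi_1$ are even. Thus $\mu$ is odd or $-\infty$. As $k=l$, the series $\vp'$ of Lemma \ref{lem:taylor} is conical modulo $u^l$. Reducing modulo $u^{l-1}$, we see that $\mu\ge7$ would contradict part (2) of that lemma. So $\mu\le5$, and Lemmas \ref{lem:taylor} (1) and \ref{lem:conic} (1) give (D3).
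\end{proof}

\section{Proof of Theorem \ref{thm:main} $(2)\Rightarrow(1)$}\label{sec:21}

Suppose that $R(v)$ is finitely generated. Then $X(v)$ is normal, and $D(v)$ consists of two $\Q$-Cartier prime divisors, which generate the class group. So $X(v)$ is $\Q$-factorial of Picard number two, and it is a del Pezzo fibration as soon as it is terminal. Three lemmas are needed.

The quintic in the first lemma is the plane quintic with an $A_{12}$-point. Its relation with $X_{26}$ is known, see \cite[\S11]{Hac} and \cite[\S7]{ADL}.

\begin{lem}\label{lem:five}
Let $m=1$, $n\ge1$, $k\ge2n$ and $v=v_{z^2+u^kz^5,\,k+n}$. Then $R(v)$ is finitely generated. The fiber of $X(v)$ at $\infty$ is $X_{26}$ if $k=2n$, and $\P(1,4,25)$ if $k>2n$.
\end{lem}

\begin{proof}
Put $W=(w-z^2)/u^k$, and let $\kappa\in\{0,1\}$ be the value of $u^{k-2n}$ at $u=0$. The polynomials
\[
1,\quad z,\quad w,\quad W,\quad\frac{W-zw^2}{u^n},\quad\frac{zW-w^3}{u^n},\quad\frac{W^2-2zw^2W+w^5}{u^{2n}}
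\]
define elements of $R(v)$ of degrees $1,1,1,2,3,3,5$. The last numerator equals $(W-zw^2)^2+u^kw^4W$. So their residues are
\[
1,\quad z,\quad z^2,\quad z^5,\quad\eta,\quad z\eta,\quad\eta^2+\kappa z^{13}.
\]
Let $S$ be the fifth Veronese subring of $\C[a,b,c,d]/(ad-c^2-\kappa b^{13})$, with weights $1,2,13,25$. It is free over $\C[a^5,b^5,d]$. A basis consists of the monomials $a^hb^ic^j$ of weight divisible by five with $h,i\le4$ and $j\le1$. Their degrees in $S$ are $0,1,1,2,2,3,3,4,4,5$. Hence the Hilbert series of $S$ is
\[
\frac{(1+s)(1+s+s^2+s^3+s^4)}{(1-s)(1-s^2)(1-s^5)}=\frac1{(1-s)^3},
\]
and $S$ is generated by $a^5,a^3b,ab^2,b^5,a^2c,bc,d$. For $(a,b,c)=(1,z,\eta)$ these are the seven residues.

So in each degree $N$ there are $\binom{N+2}2$ monomials in the seven polynomials whose residues are linearly independent. They form an $O$-basis of $R(v)_N$. Thus $R(v)$ is finitely generated and $R(v)/uR(v)=S$. For $\kappa=0$ the hypersurface is $\P(1,4,25)$, embedded by its second Veronese subring.
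\end{proof}

\begin{lem}\label{lem:term}
If $v$ is admissible, then $R(v)$ is finitely generated, $X(v)$ is terminal, and its fiber at $\infty$ is as listed in Corollary \ref{cor:main}.
\end{lem}

\begin{proof}
In type (C), the coordinates of $P(d,2d)$ give $v=v_{\vp,l}$ with $l=2d-e$ and $\vp=z^2+u^{l-2}\psi_2+u^{l-1}\psi_1$. In type (D) we use the coordinates of Lemma \ref{lem:taylor}.

Let $m=1$. Type (A) gives a $\P^2$-bundle. Types (B), (C1) and (D1) give $Z(q,l)$ over $O$, by Lemmas \ref{lem:conic} and \ref{lem:taylor}. In type (D2), Lemma \ref{lem:five} applies with $n=\mu-5$ and $k=3+\deg\Phi-\deg\Psi\ge2n$.

In type (C2) put $k=l-1\ge2$. An automorphism of the conic moves the zero of the binary linear form $g_1$ to $z=\infty$, so that $\psi_1$ becomes a polynomial of degree five. Its terms of degree $\le4$ are absorbed in a new conic $w-z^2-u^kq'$. A linear change congruent to the identity modulo $u^k$ brings this conic back to $w-z^2$ modulo $u^{k+1}$. After a scaling, Lemma \ref{lem:five} applies with $n=1$.

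In all these cases the fiber $F$ is a Cartier divisor with quotient singularities, and $X(v)\setminus F$ is smooth. By inversion of adjunction \cite[5.50]{KM}, $(X(v),F)$ is plt, so $X(v)$ is terminal. The singular points of $F$ are of type $\frac14(1,1)$ or $\frac1{25}(1,4)$ \cite[\S11]{Hac}, which gives the indices in the table.

Let $m=3$. Near $F$ we have $X(v)=P(d_1,d_2)/\sigma$. The fiber contains three fixed points, each of which gives a terminal point $\frac13(1,2,1)$.

Let $m=2$. By Lemmas \ref{lem:conic} and \ref{lem:taylor} and the parity conditions, $X(v)=Z(q,k)/\sigma$ near $F$, where $k$ is odd, $q$ is invariant, and $\sigma$ is non-trivial on the plane $u=0$. Completing squares equivariantly modulo $u^k$, we may assume that
\[
\sigma(x_0:x_1:x_2:W;u)=(x_0:-x_1:x_2:-W;-u),
\]
and that either $q=x_0^2-x_1^2+x_2^2$, or $q=x_0^2-x_1^2$ and $k=1$. The fixed points are the vertex and the points with $x_1=W=u=0$. The vertex gives $\{q=u^k\}/\frac14(1,3,1,2)$. This is $\frac14(1,3,1)$ for $k=1$ and an isolated point of type $cAx/4$ for $k\ge3$. The other fixed points give two points $\frac12(1,1,1)$ in rank three, and the $cA/2$-point $\{uW=x_0^2-x_1^2\}/\sigma$ in rank two. All of these are terminal, see \cite[\S6]{Rei} and \cite[Theorem 6.5]{KSB}.
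\end{proof}

\begin{lem}\label{lem:act}
If $v$ is admissible, then the elements of $\mathfrak g_\ve$ are $v$-regular for some $\ve$.
\end{lem}

\begin{proof}
In types (A) and (B) take $\ve=0$. The fields
\[
\partial_x=u^{d_1}\partial_z,\qquad\partial_y=u^{d_2}\partial_w,\qquad m\partial_t=-u^m(u\partial_u+d_1z\partial_z+d_2w\partial_w)
\]
are regular near the fiber $u=0$, and tangent to it and to each component of $\Gamma$.

In the other types it suffices to check that $\partial\xi$ and $\partial\eta$ have non-negative order, since $\partial u/u$ always does. We have $\partial_y\xi=0$ and $\partial_y\eta=u^e$.

In type (C) take $\ve=2$. Here $\eta=u^e(y-x^2)-\theta\psi_1-\theta^2\psi_2$. The field $\theta\partial_\theta$ sends $\xi$ to $-d\xi$, and $\eta$ to an element of order $\ge-m$. So $\partial_t$ is $v$-regular. The field $\partial_x+2x\partial_y$ sends $\xi$ to $u^d$ and $\eta$ to $-u^d(\theta\psi_1'+\theta^2\psi_2')$. Both have non-negative order because $d\ge m$.

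In type (D) take $\ve=2$ if $\deg\Phi=2p$, and $\ve=0$ otherwise. The field $\partial_\theta$ sends $\xi$ to $-1$, and $\eta$ to $\theta\psi_1'-(e+1)\psi_1-eu\eta$, which has order $\ge1-m$. So $\partial_t$ is $v$-regular. The field $\partial_x+\ve x\partial_y$ sends $\xi$ and $\eta$ to
\[
\frac1{p\tau^{p-1}}\qquad\text{and}\qquad-\frac{u^e\Psi'(\tau)+\theta\psi_1'(\xi)}{p\tau^{p-1}}.
\]
These have non-negative order because $\mu\le p$ and $p\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(2)\Rightarrow(1)$]
By Lemma \ref{lem:term}, $R(v)$ is finitely generated and $X(v)\to\P^1$ is a del Pezzo fibration. Lemmas \ref{lem:act} and \ref{lem:inv} provide the $\G_a^3$-structure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The table follows from Theorem \ref{thm:main} and Lemma \ref{lem:term}. Type (C2) with $d=2$ and $\psi_1=\xi^5$ gives $\P(1,4,25)$ for $e=0$ and $X_{26}$ for $e=1$. The other five rows occur in types (A) and (B) with $(d_1,d_2)=(1,2)$. If $X$ is Gorenstein, only the first row is possible. Then $X$ is a $\P^2$-bundle, and we are in the situation of \cite{Nag}.
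\end{proof}

\end{document}
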